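\documentclass[amsmath,amssymb]{revtex4}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Optimal Embeddings of the Natural Metric for Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The metric $D_N$ of Lamberti, Portesi and Sparacino is built from entropy and
purification. We determine how far it is from a distance between vectors. It is
Hilbertian for qubits, and in every dimension $d\geq3$ its least distortion in
Hilbert space is exactly $\sqrt2$. Over all dimensions, the least distortion of
$D_N^\alpha$ in $L_p$ is exactly $2^{\alpha/2}$ for every $0<\alpha\leq1$ and
$1\leq p<\infty$, and the same holds for the Bures and sine distances. For an
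arbitrary distance that is a continuous function of the fidelity, we reduce the
Hilbert space distortion to a problem on power series in one variable. Finally,
we show that from qutrits on, no nonconstant continuous function of the fidelity
is a positive definite kernel.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Quantum information theory relies on distances to quantify distinguishability
and entanglement, and to describe the shape of the set of states
\cite{Nielsen,BZ}. The first thing asked of such a distance is the triangle
inequality. It says that any three states can be drawn in the Euclidean plane
with the right distances. One would like to know what remains of this picture
for arbitrarily many states, since an accurate representation by vectors makes
the methods of Euclidean geometry available.

Let $\cS_d$ be the set of density operators on $\mathbb{C}^d$, and let
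$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the fidelity, which is the
largest overlap between purifications of $\rho$ and $\sigma$
\cite{Uhlmann,Jozsa}. Developing a proposal made in Ref.~\cite{LMBCP}, Lamberti,
Portesi and Sparacino \cite{LPS} studied the distance
\begin{equation}
D_N(\rho,\sigma)=\min_{|\psi\rangle,|\varphi\rangle}
\sqrt{H_N\left(\frac{|\psi\rangle\langle\psi|+|\varphi\rangle\langle\varphi|}{2}\right)}
=\sqrt{\Phi(F(\rho,\sigma))}. \label{DN}
\end{equation}
Here $H_N$ is the von Neumann entropy, the minimum runs over purifications of the
two states, and
\[
\Phi(x)=-\frac{1-x}{2}\log_2\frac{1-x}{2}-\frac{1+x}{2}\log_2\frac{1+x}{2}.
\]
Their main result is that $D_N$ is a metric on mixed states. Later work showed
that $D_N^2$ bounds the quantum Jensen--Shannon divergence (QJSD) from above
\cite{RFZ}, and applied $D_N$ to quantum channels \cite{OL,Osan}.

Several approaches have been taken to the Euclidean character of such distances.
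On pure states $D_N$ is the square root of the QJSD, and Bri\"et and Harremo\"es
\cite{BH} proved that there it is \textit{Hilbertian}, that is, isometric to a
subset of a Hilbert space. On mixed states the two quantities differ. The square
root of the QJSD is again a metric \cite{Virosztek,Sra}, but Zhang \cite{Zhang}
has shown that it is not Hilbertian for $d\geq3$.

A second approach looks at matrices of fidelities. Fannes, de Melo, Roga and
\.Zyczkowski \cite{FMRZ} proved that the matrices $[F(\rho_i,\rho_j)^\beta]$
cannot all be positive semidefinite if $0<\beta<2$. For $\beta=2$ they proved
positivity for pure states and for qubits, and found numerically that it fails in
general. A third approach comes from the theory of orbit spaces. The cone of
unnormalized positive matrices with the Bures distance has Hilbert space
distortion exactly $\sqrt2$. The upper bound is given by the matrix square root
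\cite{BD,Derksen}, and the lower bound \cite{CIM,BDMQV} by a closed curve of
rank-one matrices. This lower bound is specific to Hilbert space and to the first
power of the distance.

In this work we solve the embedding problem for $D_N$, and treat at the same time
all distances that are continuous functions of the fidelity. We find that the
exact distortion of $D_N^\alpha$ in $L_p$, over all dimensions, is $2^{\alpha/2}$
for every finite $p\geq1$ (Theorem~\ref{thm:Lp}). We also find that an optimal
Hilbert space embedding of any such distance can be built from canonical
purifications (Theorem~\ref{thm:formula}). In a fixed dimension, the Hilbert
space distortion of $D_N$ is $1$ for qubits and $\sqrt2$ otherwise
(Theorem~\ref{thm:fixed}), and for $d\geq3$ no other choice of function removes
the distortion (Theorem~\ref{thm:nogo}).

Section~\ref{sec:concepts} collects the facts on distortion and purification that
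we need. In Section~\ref{sec:upper} we construct the embeddings, and in
Section~\ref{sec:lower} we prove that they are optimal.
Section~\ref{sec:small} deals with qubits and qutrits, and
Section~\ref{sec:conclu} contains our conclusions.

\section{\label{sec:concepts}Some comments on Distortion and Purification}

\textit{Distortion} measures how well a distance can be reproduced by a norm. We
call $g:[0,1]\to[0,\infty)$ a \textit{profile} if it is continuous and vanishes
exactly at $1$. The profiles of $D_N$, of the Bures distance and of the sine
distance are
\begin{equation}
g_N(x)=\sqrt{\Phi(x)},\qquad g_B(x)=\sqrt{2-2x},\qquad g_S(x)=\sqrt{1-x^2}.
\label{profiles}
\end{equation}
For $1\leq p<\infty$, let $c_p(d,g)$ be the infimum of the constants $C$ for which
there is a map $v$ from $\cS_d$ into a real $L_p$ space, over a $\sigma$-finite
measure, such that
\begin{equation}
g(F(\rho,\sigma))\leq\|v(\rho)-v(\sigma)\|_p\leq C\,g(F(\rho,\sigma))
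\qquad\text{for all }\rho,\sigma\in\cS_d. \label{dist}
\end{equation}
Such a map is automatically continuous. The number $c_p(d,g)$ is nondecreasing in
$d$, and we write
\[
c_p(g)=\sup_d c_p(d,g).
\]
We shall use two classical facts:
\begin{enumerate}
\item A real separable Hilbert space is isometric to a subspace of $L_p$, spanned
by Gaussian variables. Hence $c_p(d,g)\leq c_2(d,g)$.
\item If $1\leq p\leq2$, the kernel $\exp(-\|y-y'\|_p^p)$ on $L_p$ is positive
definite, meaning that all its finite matrices are positive semidefinite
\cite{Schoenberg}.
\end{enumerate}

\textit{Purification} enters Eq.~(\ref{DN}) through a pair of vectors chosen for
the given pair of states. An embedding needs a single vector for each state. The
canonical choice is $\sqrt\rho$, a unit vector in the real Hilbert space of
Hermitian matrices. The inner product of two canonical purifications is the
affinity
\[
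A(\rho,\sigma)=\Tr\sqrt\rho\sqrt\sigma .
\]
It cannot decrease under a trace-preserving quantum operation \cite{Uhlmann77},
and it satisfies the well-known bounds
\begin{equation}
F^2\leq A\leq F. \label{AF}
\end{equation}
The second bound is $|\Tr X|\leq\|X\|_1$. The first is H\"older's inequality
$\|\sqrt\rho\sqrt\sigma\|_1\leq
\|\rho^{1/4}\|_4\,\|\rho^{1/4}\sigma^{1/4}\|_2\,\|\sigma^{1/4}\|_4=\sqrt A$.

\section{\label{sec:upper}Hilbertian metrics from canonical purifications}

Let $\cC$ be the class of functions on $[0,1]$ of the form
\[
\Psi(t)=\sum_{k\geq1}a_k(1-t^k),\qquad a_k\geq0,\qquad \sum_k a_k<\infty .
\]
For $\Psi\in\cC$, the standard tensor power construction gives
\begin{equation}
w_\Psi(\rho)=\bigoplus_{k\geq1}\sqrt{a_k/2}\;(\sqrt\rho)^{\otimes k},\qquad
\|w_\Psi(\rho)-w_\Psi(\sigma)\|^2=\Psi(A(\rho,\sigma)). \label{w}
\end{equation}
Suppose that $g$ is a profile with $g^2\in\cC$. Then $g$ is decreasing, so
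Eq.~(\ref{AF}) gives $g(F)\leq g(A)\leq g(F^2)$. Taking $\Psi=g^2$ we obtain
\begin{equation}
c_p(g)\leq c_2(g)\leq R(g),\qquad\text{where}\quad
R(g)\equiv\sup_{0\leq x<1}\frac{g(x^2)}{g(x)} . \label{upper}
\end{equation}

The class $\cC$ is closed under $\Psi\mapsto\Psi^\alpha$ for $0<\alpha\leq1$.
Indeed, a nonzero $\Psi$ equals $\Psi(0)(1-u)$, where $u$ is a power series
without constant term whose coefficients are nonnegative and add up to one. The
series $1-(1-u)^\alpha$ has the same properties.

The squares of the three profiles (\ref{profiles}) belong to $\cC$. For $g_N$ this
follows from the Taylor expansion
\begin{equation}
\Phi(x)=\sum_{k\geq1}\frac{1-x^{2k}}{2k(2k-1)\ln2}. \label{series}
\end{equation}
Since $1-x^{2k}\leq2(1-x^k)$, every $\Psi\in\cC$ satisfies
$\Psi(x^2)\leq2\Psi(x)$. For the three profiles the factor $2$ is approached as
$x\to1$. This is immediate for $g_B$ and $g_S$, and for $g_N$ it follows from
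\begin{equation}
\Phi(1-\epsilon)\sim\frac\epsilon2\log_2\frac1\epsilon\qquad(\epsilon\to0).
\label{asym}
\end{equation}
Therefore
\begin{equation}
R(g_N^\alpha)=R(g_B^\alpha)=R(g_S^\alpha)=2^{\alpha/2}. \label{R}
\end{equation}

For $D_N$ there is a particularly convenient choice of $\Psi$. By
Eq.~(\ref{series}) the function $t\mapsto\Phi(\sqrt t)$ is in $\cC$, and we define
\begin{equation}
D_A(\rho,\sigma)\equiv\sqrt{\Phi\bigl(\sqrt{A(\rho,\sigma)}\,\bigr)} . \label{DA}
\end{equation}
This distance has the following properties, in finite or infinite dimension:
\begin{itemize}
\item It is a Hilbertian metric, by Eq.~(\ref{w}).
\item It coincides with $D_N$ on pure states, where $A=F^2$.
\item It does not increase under trace-preserving quantum operations.
\item It satisfies $D_A\leq D_N\leq\sqrt2\,D_A$. Indeed,
$F\leq\sqrt A\leq\sqrt F$ and $\Phi(F)\leq2\Phi(\sqrt F)$.
\end{itemize}

\section{\label{sec:lower}Optimality of the embeddings in large dimension}

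The previous section used only one kind of map. We now show that arbitrary maps
cannot do better.

\begin{theorem}\label{thm:Lp}
For every profile $g$ and every $1\leq p<\infty$ one has $c_p(g)\geq R(g)$, with
equality if $g^2\in\cC$. In particular, for $0<\alpha\leq1$,
\[
c_p(g_N^\alpha)=c_p(g_B^\alpha)=c_p(g_S^\alpha)=2^{\alpha/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:formula}
Let $g$ be any profile and $1\leq C<\infty$. Then $c_2(g)\leq C$ if and only if
there is a $\Psi\in\cC$ such that
\begin{equation}
g(x)^2\leq\Psi(t)\leq C^2g(x)^2\qquad\text{whenever }0\leq x\leq1
\text{ and }x^2\leq t\leq x. \label{sandwich}
\end{equation}
In that case the map $w_\Psi$ satisfies Eq.~(\ref{dist}), with $p=2$, in all
dimensions.
\end{theorem}

The restriction $p<\infty$ is necessary, since every separable metric space embeds
isometrically in $\ell_\infty$.

The proofs use random pairs of states governed by two parameters. One parameter
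fixes the fidelity, while the average distance after any embedding depends
asymptotically only on the other. The use of noise operators to bound the
distortion of a quotient space goes back to Khot and Naor \cite{KN}.

Let $r\geq2$ and $n=r^2$. Let $Z$ and $Z'$ be independent $n\times r$ real
matrices with independent standard Gaussian entries, and call their law $\gamma$.
Fix $\lambda<1$. For a diagonal $r\times r$ matrix $\Delta$ with entries in
$[0,\lambda]$, put
\[
Z_\Delta=Z\Delta+Z'\sqrt{I-\Delta^2},\qquad
m_1=\frac{\Tr\,\Delta}{r},\qquad m_2=\frac{\Tr\,\Delta^2}{r}.
\]
The matrix $Z_\Delta$ also has law $\gamma$. To $Z$ we associate the state
$\rho_Z=ZZ^T/\|Z\|_2^2\in\cS_n$. We call a function $u$ \textit{invariant} if
$u(ZO)=u(Z)$ for all $O\in\mathrm{O}(r)$. Every function of $\rho_Z$ is invariant.

\begin{lemma}\label{lem:fid}
As $r\to\infty$, $F(\rho_Z,\rho_{Z_\Delta})-m_1\to0$ in probability, for any
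choice of the matrices $\Delta$.
\end{lemma}

\begin{proof}
Let $Y=Z^TZ_\Delta/n$. By polar decomposition,
\[
F(\rho_Z,\rho_{Z_\Delta})=\frac{\|Z^TZ_\Delta\|_1}{\|Z\|_2\|Z_\Delta\|_2}
=\frac{\|Y\|_1}{r}\cdot\frac{nr}{\|Z\|_2\|Z_\Delta\|_2}.
\]
The last factor tends to $1$ by the law of large numbers. We have $\E Y=\Delta$,
and each entry of $Y$ has variance at most $2/n$. Hence
$\E\|Y-\Delta\|_2^2\leq2r^2/n=2$. The claim follows from
$\bigl|\,\|Y\|_1/r-m_1\bigr|\leq\|Y-\Delta\|_1/r\leq\|Y-\Delta\|_2/\sqrt r$.
\end{proof}

Next let $\cK$ be a real or complex Hilbert space. Each $u\in L_2(\gamma;\cK)$ has
an orthogonal expansion $u=\sum_ku_k$ into Hermite polynomials of total degree
$k$. We use the following standard description \cite{Janson}. The functions of
degree $k$ are unitarily identified with
$\mathrm{Sym}^k(\R^n\otimes\R^r)\otimes\cK$. The substitutions $Z\mapsto ZO$ act
on them through the operators $(I\otimes O)^{\otimes k}$. By Mehler's formula, the
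map $u\mapsto\E[u(Z_\Delta)\,|\,Z]$ acts as $(I\otimes\Delta)^{\otimes k}$.

\begin{lemma}\label{lem:L2}
There are numbers $\eta_r\to0$, depending only on $r$ and $\lambda$, such that all
invariant $u,w\in L_2(\gamma;\cK)$ satisfy
\begin{equation}
\Bigl|\E\langle u(Z),w(Z_\Delta)\rangle
-\sum_{l\geq0}m_2^{\,l}\,\langle u_{2l},w_{2l}\rangle\Bigr|
\leq\eta_r\|u\|\,\|w\|. \label{L2}
\end{equation}
Their components of odd degree vanish.
\end{lemma}

\begin{proof}
By invariance, $u_k$ and $w_k$ lie in $V_k\otimes(\R^n)^{\otimes k}\otimes\cK$,
where $V_k$ is the space of $\mathrm{O}(r)$-invariant vectors in
$(\R^r)^{\otimes k}$. For odd $k$ we have $V_k=0$, because $-I\in\mathrm{O}(r)$.
Let $M_l$ be the compression of $\Delta^{\otimes2l}-m_2^{\,l}I$ to $V_{2l}$. By
the Cauchy--Schwarz inequality, Eq.~(\ref{L2}) holds with
$\sup_l\|M_l\|$ in place of $\eta_r$. We bound $\|M_l\|$ in two ways.

First, $M_0=0$. For $l\geq1$, both $\Delta^{\otimes2l}$ and $m_2^{\,l}I$ lie
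between $0$ and $\lambda^{2l}I$, so $\|M_l\|\leq\lambda^{2l}$.

Second, by the first fundamental theorem for the orthogonal group \cite{Weyl},
$V_{2l}$ is spanned by the $N_l=(2l-1)!!$ unit vectors
\[
e_\pi=r^{-l/2}\sum_{i}e_{i_1}\otimes\cdots\otimes e_{i_{2l}} .
\]
Here $\pi$ is a pairing of $\{1,\dots,2l\}$, and the sum runs over the
multi-indices $i$ that are constant on each pair of $\pi$. These vectors are
nearly orthogonal for large $r$, as is familiar from Weingarten calculus
\cite{CS}. In detail,
$\langle e_\pi,\Delta^{\otimes2l}e_\pi\rangle=m_2^{\,l}$. If $\pi\neq\pi'$, at
most $r^{l-1}$ multi-indices are constant on the pairs of both pairings, so
$\langle e_\pi,e_{\pi'}\rangle$ and
$\langle e_\pi,\Delta^{\otimes2l}e_{\pi'}\rangle$ lie in $[0,1/r]$. For
$\xi=\sum_\pi\xi_\pi e_\pi$ it follows that
\[
|\langle\xi,M_l\xi\rangle|\leq\frac{N_l}{r}\sum_\pi\xi_\pi^2,\qquad
\|\xi\|^2\geq\Bigl(1-\frac{N_l}{r}\Bigr)\sum_\pi\xi_\pi^2 .
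\]
Since $M_l$ is self-adjoint, $\|M_l\|\leq N_l/(r-N_l)$ whenever $r>N_l$.

Let $\eta_r$ be the supremum over $l\geq1$ of the best of these bounds. The first
bound is small for all large $l$, and the second tends to zero for each fixed $l$.
Hence $\eta_r\to0$.
\end{proof}

The same insensitivity to $m_1$ holds in $L_p$. For a continuous map
$v:\cS_n\to L_p$, write
\[
Q_v(\Delta)=\E\,\|v(\rho_Z)-v(\rho_{Z_\Delta})\|_p^p .
\]

\begin{lemma}\label{lem:Lp}
There are numbers $\theta_r\to0$, depending only on $r$, $\lambda$ and $p$, such
that
\[
|Q_v(\Delta)-Q_v(\Delta')|\leq\theta_r\,\E\|v(\rho_Z)\|_p^p
\]
whenever $\Delta$ and $\Delta'$ have the same value of $m_2$.
\end{lemma}

\begin{proof}
Choose a jointly measurable representative of $v$. By Fubini's theorem it is
enough to prove the bound for a real invariant function $h\in L_p(\gamma)$ in place
of $v(\rho_Z)$. Since $Z$, $Z_\Delta$ and $Z_{\Delta'}$ have the same law, the
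quantity to be bounded is
\begin{equation}
\bigl|\E K(h(Z),h(Z_\Delta))-\E K(h(Z),h(Z_{\Delta'}))\bigr|,\qquad
K(s,t)=|s-t|^p-|s|^p-|t|^p. \label{K}
\end{equation}
The function $K$ is continuous, homogeneous of degree $p$, and zero on the
coordinate axes. For signs $\mu,\nu\in\{+,-\}$ and $s,t>0$ we can thus write
\[
K(\mu s,\nu t)=(st)^{p/2}\,\kappa_{\mu\nu}(y),\qquad y=\ln(s/t),
\]
with $\kappa_{\mu\nu}$ continuous. Moreover,
\[
\frac{\kappa_{\mu\nu}(y)}{2\cosh(py/2)}=\frac{K(\mu s,\nu t)}{s^p+t^p}\to0
\qquad\text{as }|y|\to\infty .
\]
Given $\epsilon>0$, choose smooth compactly supported functions
$\tilde\kappa_{\mu\nu}$ with
$|\kappa_{\mu\nu}-\tilde\kappa_{\mu\nu}|\leq2\epsilon\cosh(py/2)$. Let $\tilde K$
be the corresponding kernel, set to zero on the axes. Then
$|K-\tilde K|\leq\epsilon(|s|^p+|t|^p)$, so replacing $K$ by $\tilde K$ changes
the quantity (\ref{K}) by at most $4\epsilon\,\E|h|^p$.

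By Fourier inversion there are integrable functions $\omega_{\mu\nu}$ such that
\[
\tilde K(s,t)=\sum_{\mu,\nu}\int_\R
s_\mu^{\,p/2+i\xi}\;t_\nu^{\,p/2-i\xi}\;\omega_{\mu\nu}(\xi)\,d\xi ,
\]
where $s_\pm=\max(\pm s,0)$ and powers of $0$ are $0$. The functions
$h_\pm^{\,p/2+i\xi}$ are invariant, and their squared $L_2$ norms are at most
$\E|h|^p$. The sum in Eq.~(\ref{L2}) is the same for $\Delta$ and $\Delta'$.
Applying Lemma~\ref{lem:L2} under the integral, we bound the quantity (\ref{K}) by
\[
(4\epsilon+2B_\epsilon\eta_r)\,\E|h|^p,\qquad
B_\epsilon=\sum_{\mu,\nu}\|\omega_{\mu\nu}\|_1 .
\]
The constant $B_\epsilon$ depends only on $\epsilon$ and $p$, so
$\theta_r=\inf_\epsilon(4\epsilon+2B_\epsilon\eta_r)$ tends to zero.
\end{proof}

We now choose the matrices. Given $0<x^2\leq t<x<1$, put $\lambda=t/x$. Let
$\Delta_r$ have $\lfloor rx^2/t\rfloor$ diagonal entries equal to $\lambda$ and
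the others equal to zero. Then
\begin{equation}
m_1(\Delta_r)\to x,\qquad m_2(\Delta_r)\to t. \label{choice}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
We may assume $c_p(g)<\infty$. Take $C>c_p(g)$, and for each $r$ take a map $v_r$
on $\cS_{r^2}$ satisfying Eq.~(\ref{dist}). After a translation,
$\|v_r\|_p\leq C\max g$ everywhere. Let $\Delta_r'=\sqrt{m_2(\Delta_r)}\,I$. Its
entries are at most $\lambda$, it has the same $m_2$ as $\Delta_r$, and
$m_1(\Delta'_r)\to\sqrt t$. By Eq.~(\ref{dist}) and Lemma~\ref{lem:Lp},
\[
\E\,g\bigl(F(\rho_Z,\rho_{Z_{\Delta_r}})\bigr)^p\leq Q_{v_r}(\Delta_r)
\leq Q_{v_r}(\Delta_r')+o(1)
\leq C^p\,\E\,g\bigl(F(\rho_Z,\rho_{Z_{\Delta'_r}})\bigr)^p+o(1).
\]
Lemma~\ref{lem:fid} and the continuity of $g$ give $g(x)\leq Cg(\sqrt t)$. Letting
$x$ decrease to $t$, we obtain $g(t)\leq Cg(\sqrt t)$ for all $0<t<1$. Thus
$R(g)\leq C$. The remaining assertions follow from Eqs.~(\ref{upper}) and
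(\ref{R}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
If Eq.~(\ref{sandwich}) holds, then $w_\Psi$ satisfies Eq.~(\ref{dist}), by
Eqs.~(\ref{AF}) and (\ref{w}).

Conversely, suppose $c_2(g)\leq C$. Take Hilbert space valued maps $v_r$ on
$\cS_{r^2}$ satisfying Eq.~(\ref{dist}) with constant $C+1/r$, translated so that
they are uniformly bounded. Put $u(Z)=v_r(\rho_Z)$ and
$a_l^{(r)}=2\|u_{2l}\|^2$ for $l\geq1$. These numbers do not depend on $x$ or $t$,
and their sums are bounded in $r$. Lemma~\ref{lem:L2} with $w=u$ gives
\[
Q_{v_r}(\Delta_r)=\sum_{l\geq1}a_l^{(r)}\bigl(1-m_2(\Delta_r)^l\bigr)+o(1).
\]
Pass to a subsequence along which $a_l^{(r)}\to a_l$ for every $l$ and
$\sum_la_l^{(r)}$ converges. By Fatou's lemma the limit of the sums is
$b+\sum_la_l$ with $b\geq0$. Let $\Psi(t)=\sum_la_l(1-t^l)$. Since
$m_2(\Delta_r)\leq\lambda^2<1$, dominated convergence and Eq.~(\ref{choice}) show
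that $Q_{v_r}(\Delta_r)\to b+\Psi(t)$. Equation~(\ref{dist}) and
Lemma~\ref{lem:fid} now yield
\[
g(x)^2\leq b+\Psi(t)\leq C^2g(x)^2\qquad(0<x^2\leq t<x<1).
\]
Taking $t=x^2$ and $x\to1$ shows that $b=0$. By continuity the inequalities extend
to the closed region in Eq.~(\ref{sandwich}).
\end{proof}

\section{\label{sec:small}Evaluation of the distortion for qubit and qutrit states}

For $D_N$ and $p=2$ the limit of large dimension is not needed.

\begin{theorem}\label{thm:fixed}
The metric $D_N$ is Hilbertian on $\cS_2$, and $c_2(d,g_N)=\sqrt2$ for every
$d\geq3$. Thus $D_A$ is an optimal Hilbertian approximation of $D_N$ in each
dimension $d\geq3$.
\end{theorem}

\begin{proof}
For qubits, $F^2=\Tr\rho\sigma+2\sqrt{\det\rho\det\sigma}$ \cite{Hubner}. As
exploited in Ref.~\cite{FMRZ}, this is an inner product, namely that of the unit
vectors $(\rho,\sqrt{2\det\rho})$ and $(\sigma,\sqrt{2\det\sigma})$. Using these
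vectors instead of the square roots in Eq.~(\ref{w}), with
$\Psi(t)=\Phi(\sqrt t)$, gives an isometric embedding.

For $d\geq3$ the upper bound was proved in Section~\ref{sec:upper}. For the lower
bound we place a small copy of the closed curve of Ref.~\cite{CIM} next to a pure
state. Let $m\geq2$, $\beta=\pi/(2m)$, and
\[
\rho_j=(1-\epsilon)|0\rangle\langle0|+\epsilon|\varphi_j\rangle\langle\varphi_j|,
\qquad|\varphi_j\rangle=\cos(j\beta)|1\rangle+\sin(j\beta)|2\rangle,
\]
where $j$ is taken modulo $2m$. Then
$F(\rho_j,\rho_{j+1})=1-\epsilon(1-\cos\beta)$ and
$F(\rho_j,\rho_{j+m})=1-\epsilon$. Any $2m$ vectors $y_j$ in a Hilbert space
satisfy
\[
\sin^2\!\beta\,\sum_j\|y_{j+m}-y_j\|^2\leq\sum_j\|y_{j+1}-y_j\|^2,
\]
because the $k$th discrete Fourier mode enters the two sums with weights
$4\sin^2(k\pi/2)$ and $4\sin^2(k\beta)$. Therefore Eq.~(\ref{dist}) implies
\[
C^2\geq\frac{\sin^2\!\beta\;\Phi(1-\epsilon)}{\Phi\bigl(1-\epsilon(1-\cos\beta)\bigr)} .
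\]
By Eq.~(\ref{asym}) the right-hand side tends to $1+\cos\beta$ as $\epsilon\to0$.
It remains to let $m\to\infty$.
\end{proof}

One might hope to remove the distortion in a fixed dimension by taking a small
power of $D_N$, or by replacing the entropy with some other function. This is
impossible as soon as $d=3$.

\begin{theorem}\label{thm:nogo}
Let $d\geq3$ and let $f:[0,1]\to\R$ be continuous. Suppose that
\[
f(F(\rho,\sigma))=\langle v(\rho),w(\sigma)\rangle\qquad(\rho,\sigma\in\cS_d)
\]
for continuous maps $v,w$ into a real Hilbert space. Then $f$ is constant.
\end{theorem}

The proof rests on a smoothing property of the set $X$ of rays in $\mathbb{C}^3$.
Estimates of this kind are known for isotropic positive definite functions
\cite{BM} and for matrix coefficients \cite{Lafforgue}. The point here is that the
estimate remains valid at orthogonal rays, where the fidelity has a corner. Let
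$(a,a')$ be a uniformly random orthonormal pair in $\mathbb{C}^3$, and put
\[
b_x=x\,a+\sqrt{1-x^2}\,a',\qquad-1<x<1 .
\]

\begin{lemma}\label{lem:CP2}
If $U,W$ are continuous maps from $X$ into a real Hilbert space, then
$G(x)=\E\langle U(a),W(b_x)\rangle$ is continuously differentiable on $(-1,1)$,
and $G'(0)=0$.
\end{lemma}

\begin{proof}
The space $L_2(X)$ is an orthogonal sum of subspaces $E_k$, $k\geq0$, on which
averaging over the rays at overlap $|x|$ from a given ray acts as multiplication
by the zonal function \cite{Gangolli}
\[
J_k(x)=\frac{P_k^{(1,0)}(2x^2-1)}{k+1}.
\]
Here $P_k^{(1,0)}$ is a Jacobi polynomial. Consequently
$G=\sum_k\langle U_k,W_k\rangle J_k$, where $U_k,W_k$ are the components along
$E_k$, and $\sum_k|\langle U_k,W_k\rangle|\leq\|U\|\|W\|$.

In terms of Legendre polynomials,
$P_k^{(1,0)}(y)=[P_k(y)-P_{k+1}(y)]/(1-y)$ \cite{Szego}. Hence
\[
J_k(\cos\vartheta)=
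\frac{P_k(\cos2\vartheta)-P_{k+1}(\cos2\vartheta)}{2(k+1)\sin^2\vartheta}.
\]
We have $|P_k|\leq1$ on $[-1,1]$. So the numerator is at most $2$ in modulus, and
by Bernstein's inequality for trigonometric polynomials its derivative is at most
$4k+2$ in modulus. Differentiating, we find
\[
|J_k'(x)|\leq\frac{4}{(1-x^2)^2}\qquad\text{for all }k .
\]
The series for $G$ can thus be differentiated term by term, with locally uniform
convergence. Each $J_k$ is even, so $G'(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
It suffices to take $d=3$. Applied to $v$ and $w$ on pure states,
Lemma~\ref{lem:CP2} shows that $f$ is continuously differentiable on $(0,1)$. We
fix $q\in(0,1)$ and prove that $f'(q)=0$.

Let $B=\mathrm{diag}(q,1-q,1-q)$ in the basis $|0\rangle,|1\rangle,|2\rangle$.
For a unit vector $a$ define
\[
\Pi_a=I-|a\rangle\langle a|,\qquad
\tau_a=\frac{\Pi_aB\,\Pi_a}{\Tr\,\Pi_aB}.
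\]
The state $\tau_a$ has rank two and kernel $\mathbb{C}a$, and it depends smoothly
on the ray of $a$. Let $e(a)>0$ be the square root of the product of its two
nonzero eigenvalues, which is also smooth.

The matrix $\sqrt{\tau_a}\sqrt{\tau_b}$ has singular values $s_1,s_2,0$, with
$s_1^2+s_2^2=\Tr\,\tau_a\tau_b$. The product $s_1s_2$ is the operator norm of its
adjugate. The adjugate of $\sqrt{\tau_a}$ is $e(a)|a\rangle\langle a|$, so
$s_1s_2=e(a)e(b)|\langle a|b\rangle|$. This gives
\begin{equation}
F(\tau_a,\tau_b)^2=\Tr\,\tau_a\tau_b+2\,e(a)e(b)\,|\langle a|b\rangle| .
\label{rank2}
\end{equation}
If $a\perp b$, then $\Pi_a\Pi_b=|c\rangle\langle c|$ for a unit vector $c$
orthogonal to both, and
\begin{equation}
\Tr\,\tau_a\tau_b=\langle c|\tau_a|c\rangle\langle c|\tau_b|c\rangle\in(0,1).
\label{orth}
\end{equation}

Take smooth functions $\phi,\chi\geq0$ on $X$, and define
\[
L(x,y)=\E\left[\phi(a)\,\chi(b_x)\,
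f\Bigl(\sqrt{\Tr\,\tau_a\tau_{b_x}+2y\,e(a)e(b_x)}\,\Bigr)\right].
\]
By Eq.~(\ref{orth}) and compactness, for $(x,y)$ near the origin the argument of
$f$ stays in a compact subset of $(0,1)$. Hence $L$ is continuously differentiable
there. Replacing $a$ by $-a$ preserves the law of $(a,a')$ and the ray of $a$, and
turns $b_x$ into $b_{-x}$. So $L$ is even in $x$, and $\partial_xL(0,0)=0$.

Now apply Lemma~\ref{lem:CP2} to $U(a)=\phi(a)v(\tau_a)$ and
$W(b)=\chi(b)w(\tau_b)$. By Eq.~(\ref{rank2}), $G(x)=L(x,x)$ for small $x\geq0$.
It follows that
\begin{equation}
0=G'(0)=\partial_yL(0,0)
=\E\left[\phi(a)\chi(a')\,e(a)e(a')\,
\frac{f'(F(\tau_a,\tau_{a'}))}{F(\tau_a,\tau_{a'})}\right]. \label{zero}
\end{equation}
For $a=|1\rangle$ and $a'=|2\rangle$ the two states are $\mathrm{diag}(q,0,1-q)$
and $\mathrm{diag}(q,1-q,0)$, whose fidelity is $q$. Suppose $f'(q)\neq0$. Choose
$\phi$ and $\chi$ positive at the rays of $|1\rangle$ and $|2\rangle$,
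respectively, and supported sufficiently close to them. Then the integrand in
Eq.~(\ref{zero}) does not change sign, and it is nonzero on a set of positive
measure. This is a contradiction.
\end{proof}

Theorem~\ref{thm:nogo} has two consequences in every dimension $d\geq3$:
\begin{itemize}
\item No nonconstant continuous function of the fidelity is a positive definite
kernel on $\cS_d$, since such a kernel has the stated form with $v=w$. This covers
every power $F^\beta$ with $\beta>0$, completing the picture of Ref.~\cite{FMRZ}.
It also covers the Gaussian and Laplace kernels of $D_N$ and of the Bures
distance, at every bandwidth.
\item For every profile $g$ and $1\leq p\leq2$, one has $c_p(d,g)>1$. Otherwise
$\exp(-g(F)^p)$ would be a pointwise limit of positive definite kernels, by the
second fact in Section~\ref{sec:concepts}, and hence positive definite.
\end{itemize}
The threshold $d=3$ is sharp, because $D_N$ is Hilbertian for qubits.

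\section{\label{sec:conclu}Summary and conclusions}

We have strengthened the metric property of $D_N$, which concerns three states, to
a sharp statement about arbitrary families of states. For qubits, $D_N$ is a
Hilbert space distance. In every higher dimension it is within a factor $\sqrt2$
of the Hilbertian metric $D_A$, and no smaller factor is possible. The metric
$D_A$ involves no optimization, contracts under quantum operations, and agrees
with $D_N$ on pure states.

When the dimension is unrestricted, passing from Hilbert space to $L_p$ with
$p<\infty$ brings no gain: the distortion of $D_N^\alpha$ is always
$2^{\alpha/2}$, as it is for the powers of the Bures and sine distances. For a
general profile, the best Hilbertian approximation can be taken to be a function
of the affinity. Exact agreement is ruled out already for qutrits.

We have not determined $c_p(d,g_N^\alpha)$ for a fixed $d\geq3$ when $p\neq2$ or
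$\alpha<1$. Our results show that it is at most $2^{\alpha/2}$, that it converges
to this value as $d\to\infty$, and that it exceeds $1$ when $p\leq2$.

\end{document}
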